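# Initial nonrepetitive complexity and Diophantine exponents of episturmian words: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peltomäki determined the initial nonrepetitive complexity of regular episturmian words. He deduced that a real number whose digits form such a word is a Liouville number exactly when the partial quotients of the word are unbounded. He also deduced that its irrationality exponent exceeds $2$ if the word is binary or has infinitely many partial quotients at least $3$.

We give short proofs of all three theorems. The complexity is read off from the first two letters of a desubstitution of the word, with no use of Rauzy graphs, greedy expansions, or approximation by shifts of the standard word. The two number-theoretic theorems are proved directly, without the complexity formula. Regularity is not needed, so the results extend to all aperiodic episturmian words. This solves a problem and proves a conjecture of Peltomäki.

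*Keywords:* episturmian word, Sturmian word, initial nonrepetitive complexity, Diophantine exponent, irrationality exponent

## 1. Introduction

An infinite word $\mathbf x=\mathbf x[0]\mathbf x[1]\cdots$ over $\{0,\dots,b-1\}$, where $b\ge2$, defines the real number $\xi_{\mathbf x,b}=\sum_{i\ge0}\mathbf x[i]b^{-i-1}$. A long repetition near the beginning of $\mathbf x$ gives a good rational approximation to this number. Repetitions therefore give lower bounds for the *irrationality exponent* $\mu(\xi)$, the supremum of those $\theta$ for which $|\xi-p/Q|<Q^{-\theta}$ holds for infinitely many fractions $p/Q$. The numbers with $\mu(\xi)=\infty$ are the *Liouville numbers*.

This approach was applied to Sturmian words by Adamczewski [1], Adamczewski and Bugeaud [3], and Bugeaud and Kim [6]. Peltomäki [13] extended it to regular episturmian words. The aim of this paper is to prove his main results more simply.

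### 1.1. Episturmian Words

Let $\Delta=y_1y_2\cdots$ be an infinite word that is not eventually constant and in which exactly $d$ letters occur. Put $p_0=\varepsilon$, and let $p_m$ be the shortest palindrome beginning with $p_{m-1}y_m$. (In [13], $p_m$ is called $u_{m+1}$.) These palindromes converge to a word $\mathbf c_\Delta$. Following Droubay, Justin, and Pirillo [7], a word $\mathbf t$ with the same factors as $\mathbf c_\Delta$ is called *episturmian* with *directive word* $\Delta$. Our assumption on $\Delta$ is equivalent to the aperiodicity of $\mathbf t$ [7, Thm. 3].

Write $\Delta=x_1^{a_1}x_2^{a_2}\cdots$ with $a_k\ge1$ and $x_k\ne x_{k+1}$. The numbers $a_k$ are the *partial quotients*. The words $\Delta$ and $\mathbf t$ are *regular* if $x_1x_2\cdots=(x_1\cdots x_d)^\omega$. The case $d=2$ gives the Sturmian words.

Let $L_y$ be the morphism with $L_y(y)=y$ and $L_y(z)=yz$ for $z\ne y$. We use the notation

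$$\sigma_m=L_{y_1}\circ\cdots\circ L_{y_m},\qquad \ell_m(w)=|\sigma_m(w)|,\qquad P_m=|p_m|,\qquad P_{-1}=-1,$$

where $\sigma_0$ is the identity. With $T$ denoting the shift, the usual desubstitution, recalled in Section 3, gives infinite words $\mathbf t_m$ and integers $\rho_m$ such that

$$\mathbf t=T^{\rho_m}\sigma_m(\mathbf t_m),\qquad 0\le\rho_m<\ell_m(\mathbf t_m[0]).\tag{1}$$

### 1.2. Initial Nonrepetitive Complexity

Let $\lambda(i,j)$ be the length of the longest common prefix of $T^i\mathbf t$ and $T^j\mathbf t$. The *initial nonrepetitive complexity*, due to Moothathu [12] and to Bugeaud and Kim [6], is

$$\operatorname{inrc}(\mathbf t,n)=\min\{j:\lambda(i,j)\ge n\text{ for some }i\text{ with }0\le i<j\}.$$

It counts the factors of length $n$ that are read before one of them recurs.

This function was computed by Wojcik for Sturmian words (see [15]), by Medková, Pelantová, and Vandomme [11] for standard Arnoux–Rauzy words, and by Peltomäki for regular episturmian words [13, Thm. 5.10]. The last result is the central theorem of [13]. Its proof develops a generalized Ostrowski numeration system, follows the shifts of $\mathbf c_\Delta$ through the Rauzy graphs, and then determines which shift agrees with $\mathbf t$ for long enough. We avoid these three steps by applying (1) to $\mathbf t$ itself.

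**Theorem 1.1.** *Let $\mathbf t$ be an aperiodic episturmian word, let $P_{m-1}<n\le P_m$, and let $z,z'$ be the first two letters of $\mathbf t_m$. Then*

$$\operatorname{inrc}(\mathbf t,n)=\begin{cases}\ell_m(z)&\text{if } z=z'\text{ or }n+\rho_m\le P_m,\\ \ell_m(zz')-\rho_m&\text{otherwise.}\end{cases}$$

In Section 4 we prove this and derive every case of [13, Thm. 5.10] from it. As regularity is not assumed, Theorem 1.1 also solves [13, Problem 8.1].

Its two alternatives correspond to the two ways of first revisiting a vertex of a Rauzy graph, as described in [13, Sect. 4]. The words $\sigma_m(y)$ are the return words of $p_m$; see Justin and Vuillon [9]. They are also the main tool of [11].

### 1.3. Diophantine Exponents and Main Results

**Definition 1.2** ([2])**.** The *Diophantine exponent* $\operatorname{dio}(\mathbf t)$ is the supremum of those $\theta$ for which $\mathbf t$ has arbitrarily long prefixes $UV^e$ with $|UV^e|\ge\theta|UV|$. Here $V^e$ is a fractional power.

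**Theorem 1.3.** *Let $\mathbf t$ be an aperiodic episturmian word on $d$ letters from $\{0,\dots,b-1\}$. If $d=2$ or $\limsup_k a_k\ge3$, then*

$$\mu(\xi_{\mathbf t,b})\ge\operatorname{dio}(\mathbf t)\ge2+\frac1{3\cdot2^{d+2}}.$$

**Theorem 1.4.** *Let $\mathbf t$ be an aperiodic episturmian word over $\{0,\dots,b-1\}$, and let $A=\limsup_k a_k$. If $A=\infty$, then $\operatorname{dio}(\mathbf t)=\mu(\xi_{\mathbf t,b})=\infty$. Otherwise $\operatorname{dio}(\mathbf t)\le\mu(\xi_{\mathbf t,b})\le2A+6$.*

These statements contain Theorems 1.2 and 1.3 of [13], which concern regular words and are deduced there from the complexity formula. Theorem 1.4 also proves [13, Conjecture 8.4].

For Sturmian words, the inequality $\mu>2$ is due to Adamczewski [1], building on [5], and the optimal constant is found in [6]. The Liouville criterion for Sturmian words goes back to Komatsu [10]; see also [3]. Our lower bounds come from the first few blocks of a factorization of $\mathbf t$, as do those of [6, Sect. 7] in the binary case.

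## 2. Preliminaries from Combinatorics on Words

Positions in words are numbered from $0$, and "letter" means a letter of $\Delta$. Put $h_m=\sigma_m(y_{m+1})$ and $M_m=P_m+1$. Apart from aperiodicity, the only result we import is the classical identity of Justin and Pirillo [8, Sect. 2]:

$$p_{m+1}=h_mp_m\qquad(m\ge0).\tag{2}$$

It gives $p_m=h_{m-1}\cdots h_0$. Hence $p_m=L_{y_1}(p'_{m-1})y_1$, where the palindromes $p'_i$ belong to the directive word $T\Delta$. In the limit, $\mathbf c_\Delta=L_{y_1}(\mathbf c_{T\Delta})$.

**Lemma 2.1.** *Let $m\ge0$, and let $y$ and $z$ be distinct letters.*

*(i) For every infinite word $\mathbf w$, the word $\sigma_m(\mathbf w)$ begins with $p_m\mathbf w[0]$.*

*(ii) The difference $M_m-\ell_m(y)$ is nonnegative and nondecreasing in $m$. In particular, $M_{m+1}\le2M_m$.*

*(iii) We have $\ell_m(yz)\ge P_m+2$, with equality if $d=2$.*

*(iv) We have $\ell_m(y)\ge P_m-P_{m-1}$, with equality if $m\ge1$ and $y=y_m$.*

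*Proof.* All claims are clear for $m=0$. The word $L_{y_{m+1}}(\mathbf w)$ begins with $y_{m+1}\mathbf w[0]$. By induction, $\sigma_{m+1}(\mathbf w)$ therefore begins with $h_mp_m\mathbf w[0]=p_{m+1}\mathbf w[0]$. This proves (i).

When $m$ is replaced by $m+1$, the length $\ell_m(y_{m+1})=|h_m|$ is unchanged. The number $P_m$ and the lengths $\ell_m(y)$ of all other letters increase by $|h_m|$. This gives (ii)–(iv). ∎

## 3. Episturmian Words and Their Blocks

From now on we use only that every factor of $\mathbf t$ occurs in $\mathbf c_\Delta$.

### 3.1. Desubstitution and the Intercept

We recall the construction of [5, 8, 13]. Put $y=y_1$. In $\mathbf c_\Delta=L_y(\mathbf c_{T\Delta})$, the images of letters start exactly at the occurrences of $y$, and every other letter is preceded by $y$.

Let $\beta_1=0$ if $\mathbf t$ begins with $y$, and let $\beta_1=1$ otherwise. Then $y^{\beta_1}\mathbf t$ begins with $y$ and all its factors occur in $\mathbf c_\Delta$. So it equals $L_y(\mathbf t_1)$ for a unique word $\mathbf t_1$. If $w$ is a prefix of $\mathbf t_1$, then $L_y(w)y$ occurs in $\mathbf c_\Delta$, and thus $w$ occurs in $\mathbf c_{T\Delta}$.

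We may therefore iterate. With $\mathbf t_0=\mathbf t$, we obtain

$$L_{y_m}(\mathbf t_m)=y_m^{\beta_m}\mathbf t_{m-1}\qquad(m\ge1).\tag{3}$$

If $\beta_m=0$, then $\mathbf t_{m-1}$ begins with $y_m\mathbf t_m[0]$. If $\beta_m=1$, then it begins with $\mathbf t_m[0]y_m$, and $\mathbf t_m[0]\ne y_m$.

By (3), we have $\sigma_m(\mathbf t_m)=h_{m-1}^{\beta_m}\sigma_{m-1}(\mathbf t_{m-1})$. Moreover, the first letter of $\mathbf t_{m-1}$ lies within the image of the first letter of $\mathbf t_m$. Induction gives (1) with

$$\rho_m=\sum_{i=1}^m\beta_i|h_{i-1}|\le P_m.$$

Let $r_k=a_1+\dots+a_k$. If $\beta_m=1$ and $y_{m+1}=y_m$, then $\beta_{m+1}=1$. Hence

$$\beta_{r_{k-1}+1}\cdots\beta_{r_k}=0^{a_k-c_k}1^{c_k}$$

for some $c_k$. The sequence $c_1c_2\cdots$ is the *intercept* of $\mathbf t$. Writing $z_k=\mathbf t_{r_k}[0]$, we have

$$\mathbf t_{r_{k-1}+i}[0]=\begin{cases}x_k&\text{if }0\le i<a_k-c_k,\\ z_k&\text{if }a_k-c_k\le i\le a_k,\end{cases}\qquad\text{and}\quad z_k\ne x_k\text{ if }c_k>0.\tag{4}$$

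As in [13], put $\tau_k=\sigma_{r_k}$ and $q_k=|\tau_k(x_{k+1})|$. Let $v_k=\sum_{i=1}^kc_iq_{i-1}$, which is denoted $\operatorname{val}(c_1\cdots c_k)$ there. Since $|h_m|=q_k$ for $r_k\le m<r_{k+1}$, we get

$$\rho_{r_k}=v_k,\qquad P_{r_k}=\sum_{i=1}^ka_iq_{i-1}.\tag{5}$$

### 3.2. Auxiliary Results on Blocks

The images of the letters of $\mathbf t_m$ cut $\sigma_m(\mathbf t_m)$ into *$m$-blocks*. By (1), they also cut $\mathbf t$, the first block lacking its first $\rho_m$ letters. Suppose that a position of $\mathbf t$ lies in a block $\sigma_m(y)$. We call $y$ the *$m$-type* of the position, and we call its distance from the start of the complete block its *$m$-offset*.

The next lemma takes the place of the Rauzy graphs.

**Lemma 3.1.** *Let $i$ and $j$ be positions of $\mathbf t$.*

*(i) If they have the same $m$-offset $o$ and different $m$-types, then $\lambda(i,j)=P_m-o$.*

*(ii) If $\lambda(i,j)>P_{m-1}$, then they have the same $m$-offset.*

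*Proof.* By Lemma 2.1, we have $o\le P_m$, and from the start of a block of type $y$ one reads $p_my$. This proves (i).

We prove (ii) by induction. All $0$-offsets are $0$. Suppose that $\lambda(i,j)>P_m$. Then $i$ and $j$ have the same $m$-offset $o$ by the induction hypothesis, and the same $m$-type $y$ by (i). An $(m+1)$-block is an $m$-block of type $y_{m+1}$, possibly followed by one $m$-block of another type. So both $(m+1)$-offsets equal $o$ if $y=y_{m+1}$, and both equal $o+|h_m|$ otherwise. ∎

**Lemma 3.2.** *Suppose that $uw$ and $u'w$ are prefixes of $\mathbf t_m$ with $|u|<|u'|$.*

*(i) If $u\ne\varepsilon$, then $\lambda\big(\ell_m(u)-\rho_m,\ \ell_m(u')-\rho_m\big)\ge\ell_m(w)+P_m$.*

*(ii) If $u=\varepsilon$, then $\lambda\big(0,\ell_m(u')\big)\ge\ell_m(w)+P_m-\rho_m$.*

*Proof.* By Lemma 2.1(i), the word $\sigma_m(w)p_m$ occurs in $\sigma_m(\mathbf t_m)$ at the positions $\ell_m(u)$ and $\ell_m(u')$. Now apply (1). For (ii), discard the first $\rho_m$ letters of both occurrences. ∎

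**Lemma 3.3.** *Suppose that $x=y_{m+1}=\dots=y_{m+a}\ne y_{m+a+1}$. Then $\mathbf t_m$ begins with $x^eyx^a$ for some $e\ge0$ and some letter $y\ne x$. Moreover, $\mathbf t_m$ does not contain $a+2$ equal consecutive letters.*

*Proof.* By (3), the word $\mathbf t_m$ is a suffix of $L_x^a(\mathbf t_{m+a})$, and $\mathbf t_{m+a}$ does not contain $xx$. The morphism $L_x^a$ fixes $x$ and sends each $y\ne x$ to $x^ay$. Thus $\mathbf t_m$ begins with at most $a+1$ copies of $x$, and its other letters are separated by $x^a$ or $x^{a+1}$. ∎

## 4. Initial Nonrepetitive Complexity of Episturmian Words

*Proof of Theorem 1.1.* The third $m$-block starts at the position $J=\ell_m(zz')-\rho_m$ of $\mathbf t$. The word $p_m$ occurs there and at the start of the second block, so $\operatorname{inrc}(\mathbf t,n)\le J$.

Suppose that $i<j<J$ and $\lambda(i,j)\ge n$. By Lemma 3.1(ii), the positions $i$ and $j$ have the same offset $o$. Hence $i$ lies in the first block and $j$ in the second, so $o\ge\rho_m$ and $j=i+\ell_m(z)$. If $z\ne z'$, then Lemma 3.1(i) gives $n\le P_m-\rho_m$. In the second case of the theorem there is thus no such pair, and $\operatorname{inrc}(\mathbf t,n)=J$.

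In the first case, the same argument gives $\operatorname{inrc}(\mathbf t,n)\ge\min\{\ell_m(z),J\}$. We have $\rho_m<\ell_m(z')$, either because $z=z'$ or because $\rho_m\le P_m-n<P_m-P_{m-1}\le\ell_m(z')$. So the minimum is $\ell_m(z)$. Finally, apply Lemma 3.2(ii) with $u'=z$, taking $w=z$ if $z=z'$ and $w=\varepsilon$ otherwise. It gives $\lambda(0,\ell_m(z))\ge n$. ∎

It remains to express this result in terms of the intercept. Fix $k\ge0$, and write

$$x=x_{k+1},\quad a=a_{k+1},\quad c=c_{k+1},\quad e=a-c,\quad q=q_k,\quad P=P_{r_k}.$$

Let $\mathcal I_k$ be the set of integers $n$ with $P_{r_k-1}<n\le P_{r_{k+1}-1}$. These are the intervals used in [13], and they partition the nonnegative integers.

**Theorem 4.1.** *Let $\mathbf t$ be an aperiodic episturmian word, and let $n\in\mathcal I_k$. Put $z=z_{k+1}$, $s=|\tau_k(z)|$, and $B=P+(e-1)q$. If $z=x$, then $\operatorname{inrc}(\mathbf t,n)=q$. If $z\ne x$, then*

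$$\operatorname{inrc}(\mathbf t,n)=\begin{cases}q&\text{if }n\le B-v_k,\\ eq+s-v_k&\text{if }B-v_k<n\le B,\\ eq+s&\text{if }B<n\le B+q-v_k,\\ (e+1)q+s-v_k&\text{otherwise.}\end{cases}\tag{6}$$

*Proof.* We have $P_{m-1}<n\le P_m$ for some $m=r_k+i$ with $0\le i<a$. Then

$$P_m=P+iq,\qquad\rho_m=v_k+\max\{0,i-e\}\,q,\qquad\ell_m(x)=q.$$

By (3) and (4), the word $\mathbf t_m$ begins with $xx$ if $i\le e-2$, with $xz$ if $i=e-1$, and with $zx$ if $i\ge e$. If $z=x$, it always begins with $xx$, and Theorem 1.1 gives the value $q$. Assume that $z\ne x$, so that $\ell_m(z)=iq+s$. We apply Theorem 1.1 in each case.

**Case A.** Let $i\le e-2$. The value is $q$. Since $\mathbf t_{r_k}$ begins with $x$, we have $v_k<q$ by (1). Hence $n\le B-q<B-v_k$.

**Case B.** Let $i=e-1$, so that $n\le P_m=B$. The value is $q$ if $n\le B-v_k$, and it is $eq+s-v_k$ otherwise.

**Case C.** Let $i\ge e$. Then $n>P_{m-1}\ge P_m-q\ge B$ by Lemma 2.1(iv). The condition $n+\rho_m\le P_m$ reads $n\le B+q-v_k$. If it holds, then $n\le P_{r_k+e}$, so $i=e$ and the value is $eq+s$. If it fails, the value is $(i+1)q+s-\rho_m=(e+1)q+s-v_k$. ∎

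We now recover Peltomäki's theorem in its original form. Let $\Delta$ be regular, let $\Delta'=T^{r_{k+1}}\Delta$, and mark the objects attached to $\Delta'$ with primes. Put

$$\nu=\sum_{i=1}^{d-2}c_{k+1+i}\,q'_{i-1},\quad y=\mathbf c_{\Delta'}[\nu],\quad s=|\tau_k(y)|,\quad S=|\tau_{k+1}(y)|,\quad N=\max\mathcal I_k.$$

Set $c_0=0$, and let $(*)$ be the condition that $c_i=a_i$ whenever $k+2\le i\le k+d$.

**Corollary 4.2** (Regular Case, [13, Thm. 5.10])**.** *Let $\mathbf t$ be regular. As $n$ runs through $\mathcal I_k$, the function $\operatorname{inrc}(\mathbf t,n)$ is given by the following table. In each row, the first value holds up to and including the first breakpoint, the second from there up to and including the next, and so on. Some ranges may be empty.*

| Case | Condition | Values | Breakpoints |
|---|---|---|---|
| (i) | $0<c<a-1$; or $c=a-1>0$ and $c_k=0$ | $q;\ \ S-v_{k+1};\ \ (a-c)q+s;\ \ q+S-v_{k+1}$ | $N-v_{k+1};\ \ N-cq;\ \ N+q-v_{k+1}$ |
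| (ii) | $c=a$ | $s;\ \ q+s-v_k$ | $P-v_k$ |
| (iii) | $c=a-1>0$ and $c_k\ne0$ | $q+s-v_k;\ \ q+s;\ \ 2q+s-v_k$ | $P;\ \ P+q-v_k$ |
| (iv.a), (iv.c) | $c=0$, $(*)$ fails, and either $c_k=0$ or $a>1$ | $q;\ \ S-v_k$ | $N-v_k$ |
| (iv.b) | $c=0$, $(*)$ fails, $c_k\ne0$, and $a=1$ | $S-v_k$ | none |
| (v) | $c=0$ and $(*)$ holds | $q$ | none |

*Proof.* By (4), we have $z_{i-1}=x_i$ if $c_i<a_i$, and $z_{i-1}=z_i\ne x_i$ if $c_i=a_i$. If $(*)$ holds, then $z=z_{k+1}$ therefore differs from $x_{k+2},\dots,x_{k+d}$. So $z=x$, which forces $c=0$ by (4), and Theorem 4.1 gives (v).

Suppose that $(*)$ fails. Then $z=x_i\ne x$, where $i\le k+d$ is the least index $\ge k+2$ with $c_i<a_i$. We claim that $z=y$. Let $p'=p'_{r'_{d-2}}$. Apply (1), (5), and Lemma 2.1(i) to $\mathbf t_{r_{k+1}}$ and $\Delta'$. They show that $\nu\le|p'|$ and that $z$ is the letter at position $\nu$ of $p'z_{k+d-1}$. By definition, $y$ is the letter at position $\nu$ of $p'x_{k+d}$. This proves the claim if $\nu<|p'|$. If $\nu=|p'|$, then $(*)$ fails only at the index $k+d$. Then $z_{k+d-1}=x_{k+d}$, and again $z=y$.

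Substituting $B=N-cq$, $v_{k+1}=v_k+cq$, and $S=aq+s$ turns (6) into row (i). Rows (ii)–(iv) are the same formula with the following ranges omitted.

- If $c=a$, then $B=P-q<\min\mathcal I_k$, so the first two ranges are empty.
- If $c=0$, then $B=N$, so the last two ranges are empty.
- If $c=a-1$ and $c_k\ne0$, then $B-v_k\le P-q_{k-1}<\min\mathcal I_k$, so the first range is empty. ∎

**Example 4.3.** The directive word $(001122)^\omega$ and the intercept $1^\omega$ give $\mathbf t=010020010010001\cdots$. For $k=1$ we have $q=s=3$, $e=v_1=1$, and $B=2$. By (6), the values on $\mathcal I_1=\{2,3,4,5\}$ are $5,6,6,8$. The first factors to recur are $00$, $010$, $0100$, and $00100$.

## 5. Diophantine Exponents

This section and the next do not depend on Section 4. When $m$ is fixed, we write $\ell,P,M,\rho$ for $\ell_m,P_m,M_m,\rho_m$.

For $i<j$, the prefix of $\mathbf t$ of length $j+\lambda(i,j)$ has the form $UV^e$ with $|U|=i$ and $|UV|=j$. Hence $\operatorname{dio}(\mathbf t)\ge1+\theta$ whenever there are pairs $i<j$ with $\lambda(i,j)\ge\theta j$ and $\lambda(i,j)$ arbitrarily large.

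**Proposition 5.1.** *If $(a_k)$ is unbounded, then $\operatorname{dio}(\mathbf t)=\infty$.*

*Proof.* Let $m=r_k$ with $k\ge1$, and put $x=x_{k+1}$, $a=a_{k+1}$, and $q=\ell(x)$. Since $x\ne y_m$, Lemma 2.1(iii) and (iv) give $M\le\ell(xy_m)\le2q$. By Lemma 3.3, the word $\mathbf t_m$ begins with some $x^eyx^a$.

If $e\ge\sqrt a$, apply Lemma 3.2(ii) with $u'=x$ and $w=x^{e-1}$. It gives $\lambda(0,q)\ge(\sqrt a-1)q$.

If $e<\sqrt a$, apply Lemma 3.2(i) with $u=x^ey$, $u'=ux$, and $w=x^{a-1}$. It gives a pair with $j\le(e+1)q+M\le(\sqrt a+3)q$ and $\lambda(i,j)\ge(a-1)q$.

In both cases some pair satisfies $\lambda(i,j)/j\ge\sqrt a-3$, and this is unbounded as $k$ varies. ∎

For the next proof, fix $m$ and let $z=\mathbf t_m[0]$. The beginning of $\mathbf t$ splits the first block into parts of lengths $\rho$ and $f=\ell(z)-\rho$. Call a pair $i<j$ *early* if $j\le3M$, and call $\lambda(i,j)-j$ its *gain*. The following lemma gives a large gain when either part is short. It uses the powers of exponent above $2$ that are known to occur in Arnoux–Rauzy words; compare [14].

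**Lemma 5.2.** *Let $m>d$ and $\delta=2^{-d-1}$. There is an early pair with gain at least $\delta M-1-\rho$, and there is one with gain at least $\delta M-1-f$.*

*Proof.* Two of the $d+1$ letters $y_{m-d},\dots,y_m$ coincide, say $y_{g+1}=y_{n+1}$ with $m-d-1\le g<n<m$. Put $J=|h_n|$, so that $J\le M$. By Lemma 2.1(ii),

$$M_n-J=M_n-\ell_n(y_{g+1})\ge M_{g+1}-\ell_{g+1}(y_{g+1})=M_g\ge\delta M.$$

Thus $P_n-J\ge\delta M-1$. By (2), the word $p_n$ occurs in $p_m$ at the positions $0$ and $J$. In turn, $p_m$ occurs in $\sigma_m(\mathbf t_m)$ at the positions $0$ and $\ell(z)$. Therefore $\lambda(0,J)\ge P_n-\rho$ and $\lambda(f,f+J)\ge P_n$. ∎

**Proposition 5.3.** *If $d=2$ or $\limsup_ka_k\ge3$, then $\operatorname{dio}(\mathbf t)\ge2+\delta/6$.*

*Proof.* Each prefix of $\mathbf t_m$ in the table below gives an early pair by Lemma 3.2. Here $y\ne z$ is a letter. The first three rows use that blocks have length at most $P+1$. The last row uses that $\ell(zy)=P+2$ when $d=2$.

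| Prefix of $\mathbf t_m$ | $(u,u',w)$ | Lower bound for the gain |
|---|---|---|
| $zz$ | $(\varepsilon,z,z)$ | $P-\rho\ge f-1$ |
| $zyy$ | $(z,zy,y)$ | $P-\ell(z)+\rho\ge\rho-1$ |
| $zyzzz$ | $(zy,zyz,zz)$ | $P-\ell(y)+\rho\ge\rho-1$ |
| $zyz$, with $d=2$ | $(\varepsilon,zy,z)$ | $f+P-\ell(zy)=f-2$ |

If $d=2$, then one of the rows applies for every $m$. If $a_{k+1}\ge3$ and $m=r_k$, then $\mathbf t_m$ begins with some $x^eyx^3$ by Lemma 3.3. The first, second, or third row applies according as $e\ge2$, $e=0$, or $e=1$.

So for infinitely many $m$ there is an early pair with gain at least $\min\{\rho,f\}-2$. Lemma 5.2 gives an early pair with gain at least $\delta M-1-\min\{\rho,f\}$. One of the two has gain at least $(\delta M-3)/2$. For large $m$, this pair satisfies

$$\frac{\lambda(i,j)}j\ge1+\frac{\delta M-3}{6M}.$$

Both $M$ and $\lambda(i,j)$ tend to infinity with $m$, and the claim follows. ∎

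## 6. Irrationality Exponents

Let $\xi=\xi_{\mathbf t,b}$, which is irrational because $\mathbf t$ is aperiodic. Suppose that $UV^e$ is a prefix of $\mathbf t$. The number with digits $UV^\omega$ is a fraction with denominator less than $b^{|UV|}$, and it lies within $b^{-|UV^e|}$ of $\xi$. This gives the well-known inequality (see [1])

$$\mu(\xi)\ge\operatorname{dio}(\mathbf t).\tag{7}$$

*Proof of Theorem 1.3.* Combine (7) with Proposition 5.3. ∎

For the upper bound, [13] invokes a general irrationality measure from [3]. A direct argument is available here because Lemma 3.1(i) gives the exact length of a repetition. It follows the classical principle that a dense sequence of approximations of known quality excludes much better ones, as used in [4].

*Proof of Theorem 1.4.* If $A=\infty$, combine (7) with Proposition 5.1. Let $A<\infty$. By (7), it suffices to bound $\mu(\xi)$.

Put $\xi_i=\xi_{T^i\mathbf t,b}$, so that $\xi_i\equiv b^i\xi\pmod1$. By Lemma 3.3, the word $\mathbf t$ does not contain $a_1+2$ consecutive zeros. Hence $\eta\le\xi_i\le1$ for all $i$, where $\eta=b^{-a_1-2}$.

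Let $p/Q$ be a fraction with $Q$ large, and take the least $m$ with $b^{P_m}\ge2Q$. Then $b^M\le b^{2M_{m-1}}<(2bQ)^2$. As $m$ is large, Lemma 3.3 shows that two of the letters $\mathbf t_m[1],\dots,\mathbf t_m[A+2]$ differ. Their blocks start at positions $i<j\le(A+2)M$ of $\mathbf t$, and $\lambda(i,j)=P$ by Lemma 3.1(i). Thus

$$\xi_j-\xi_i=b^{-M}\big(\mathbf t[j+P]-\mathbf t[i+P]+\xi_{j+M}-\xi_{i+M}\big).$$

The two digits differ and $|\xi_{j+M}-\xi_{i+M}|\le1-\eta$, so

$$\eta b^{-M}\le|\xi_j-\xi_i|\le b^{-P}\le\frac1{2Q}.$$

The numbers $Q(\xi_j-\xi_i)$ and $(b^j-b^i)(Q\xi-p)$ are congruent modulo $1$, and the first has absolute value at most $1/2$. Hence the second is at least as large in absolute value. It follows that

$$\Big|\xi-\frac pQ\Big|\ge b^{-j}|\xi_j-\xi_i|\ge\eta\,b^{-(A+3)M}\ge\eta\,(2bQ)^{-(2A+6)}.$$

Therefore $\mu(\xi)\le2A+6$. ∎

## 7. Open Problems

We have not tried to optimize the constants in Theorems 1.3 and 1.4. The hypothesis of Proposition 5.3 cannot be dropped, since the word of Example 4.3 has Diophantine exponent less than $2$ [13, Prop. 6.11]. Inequality (7) alone therefore cannot settle the following question from [13], which we leave open.

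**Question 7.1.** Does every aperiodic episturmian word $\mathbf t$ satisfy $\mu(\xi_{\mathbf t,b})>2$?
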